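\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{H}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\renewcommand{\qedsymbol}{$\mathit{QED}$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{Iwasawa theory for elliptic curves at supersingular primes:\\
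Which local conditions come from points?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd supersingular prime of an elliptic curve $E/\Q$. We classify
the Galois-stable local conditions over $\Q_p(\mu_{p^\infty})$ that are spanned
by points. When $a_p=0$, those of corank one are Kobayashi's two conditions, up
to finite $\Z_p$-corank. When $a_p\neq0$ there are none of corank one, so
Sprung's problem of describing the $\sharp/\flat$ conditions by subgroups of
points has a negative answer. We give a substitute, valid for every $a_p$, in
terms of explicit points with prescribed denominators, and we determine the
contribution of rational points to the $\sharp/\flat$ Selmer groups.
\end{abstract}

\section{Introduction}

At a supersingular prime $p$, the Selmer group of an elliptic curve $E/\Q$ over
the cyclotomic tower is too large to have a characteristic ideal. The remedy is
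to impose a local condition at $p$ of half the usual size. For $a_p=0$,
Kobayashi \cite{Ko} did this with points. He used trace maps to define subgroups
$E^\pm(k_n)$ of $E(k_n)$, where $k_n=\Q_p(\zeta_{p^{n+1}})$, and took the
conditions $\varinjlim E^\pm(k_n)\otimes\Q_p/\Z_p$. These correspond to Pollack's
$p$-adic $L$-functions \cite{Po}. Sprung \cite{S1} removed the hypothesis
$a_p=0$, but his conditions $E^\sharp$ and $E^\flat$ are defined by duality, as
the annihilators of the kernels of two Coleman maps. He asked
\cite[Open Problem 7.22]{S1} for subgroups $E^{*}(k_n)\subset E(k_n)$ such that
\begin{equation}\label{question}
E^{*}=\varinjlim_n E^{*}(k_n)\otimes\Q_p/\Z_p,\qquad *\in\{\sharp,\flat\}.
\end{equation}

We show that no such subgroups exist when $a_p\neq0$, and that a different choice
of Coleman maps would not help. Let $\hE_n$ be the group of $k_n$-points of the
formal group. Put $\hE_\infty=\bigcup_n\hE_n$ and
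$W=\hE_\infty\otimes\Q_p/\Z_p$. For a $\Z_p$-submodule $M\subset\hE_\infty$,
write $\langle M\rangle$ for the image of $M\otimes\Q_p/\Z_p$ in $W$. For each
character $\eta$ of $\Delta=\Gal(k_0/\Q_p)$, the component $W^\eta$ has corank
two over $\Z_p[[X]]$, and a signed local condition must have corank one.

\begin{theorem}\label{main}
Let $p$ be an odd supersingular prime, and let $M\subset\hE_\infty^\eta$ be a
Galois-stable $\Z_p$-submodule of infinite rank.
\begin{enumerate}
\item If $a_p\ne0$, then $\langle M\rangle=W^\eta$.
\item If $a_p=0$, then either $\langle M\rangle=W^\eta$, or
$\langle M\rangle=(E^*)^\eta+\langle M'\rangle$ for some $*\in\{\sharp,\flat\}$
and some $M'\subset M$ of finite rank.
\end{enumerate}
In particular, a Galois-stable local condition of corank one that is spanned by
points exists if and only if $a_p=0$.
\end{theorem}

The next theorem replaces (\ref{question}). Each point is allowed only a bounded
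denominator.

\begin{theorem}\label{generatorsintro}
Let $p$ be an odd supersingular prime and $*\in\{\sharp,\flat\}$. The points
$d^*_{\nu,m}\in\hE_{\nu+2m}$ of Definition \ref{defd} satisfy
\[E^*=\bigcup_{\nu\ge0,\;m\ge1}\Lambda\cdot\big(d^*_{\nu,m}\otimes p^{-m}\big),\]
where $\Lambda$ is the Iwasawa algebra of the tower. If $a_p\neq0$, then a point
$x\in\hE_\infty$ satisfies $x\otimes\Q_p/\Z_p\subset E^\flat$ exactly when
$x\in\hE_0$, and $x\otimes\Q_p/\Z_p\subset E^\sharp$ exactly when $x\in\hE_1$.
\end{theorem}

This has a global consequence. For $a_p=0$, each new rational point in the
cyclotomic $\Z_p$-extension contributes to one of Kobayashi's Selmer groups. For
$a_p\neq0$, from the second layer on, the $\sharp/\flat$ Selmer groups see only
the part of the Mordell--Weil group that is already in the fine Selmer group, up
to finite groups (Theorem \ref{global}).

These results are local in nature and modest in scope. By the Hasse bound, an odd
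supersingular prime with $a_p\neq0$ is $p=3$. They do not advance the deeper
global questions of the subject. In particular, we do not prove that the signed
$\mu$-invariants vanish at every prime; see \cite{GZ} for all sufficiently large
primes and \cite{HY} for results at $p=2,3$. For recent progress on the main
conjecture, see \cite{CLW}.

\medskip
\noindent\textbf{Overview.}
An element of the dual of $W$ is described by a pair of power series $(f,g)$. It
kills the new points of level $n$ exactly when a combination
$fh_n^\sharp+gh_n^\flat$ vanishes at $\zeta_{p^n}-1$. If $a_p=0$, one of
$h_n^\sharp,h_n^\flat$ is zero, so the same equation recurs at every second
level. If $a_p\neq0$, the vanishing forces the valuation of
$(f/g)(\zeta_{p^n}-1)$ to be close to $\pm\frac1{p+1}$ modulo $\Z$, which is
impossible for large $n$.

The ingredients have clear precedents. Valuations of this kind underlie the
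growth formulas for Tate--Shafarevich groups of Perrin-Riou \cite{PR} and Sprung
\cite{S2}. The congruence behind the points $d^*_{\nu,m}$ is the one in Sprung's
Limit Proposition \cite[Proposition 5.7]{S1}. The description of the image of the
Coleman map goes back to Kurihara and Pollack \cite{KP} for $a_p=0$. We prove the
forms of these statements that we need. What we add is their application to the
structure of the local conditions.

Section \ref{secimage} describes the dual of $W$. Section \ref{secpoints}
constructs the points $d^*_{\nu,m}$, and Section \ref{secval} computes the
valuations. We finish the proofs of both theorems in Section \ref{secclass}, and
turn to Selmer groups in Section \ref{secsel}.

\section{The generators $c_n$ and the Coleman map}\label{secimage}

\noindent\textbf{Notation.}
Throughout, $p$ is an odd prime of good supersingular reduction. Put
$k_{-1}=\Q_p$ and $\G_n=\Gal(k_n/\Q_p)$, and write
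$\varprojlim\G_n=\Delta\times\Gamma$. Fix a topological generator $\gamma=1+X$ of
$\Gamma$, so that $\Lambda=\Z_p[\Delta][[X]]$. Let
\[\omega_n=(1+X)^{p^n}-1,\qquad \omega_{-1}=1,\qquad
\Phi_n=\omega_n/\omega_{n-1},\qquad \Lambda_n=\Lambda/\omega_n=\Z_p[\G_n].\]
Let $\iota$ be the involution of $\Lambda$ that inverts group elements, and let
$\varepsilon_\eta$ be the idempotent of a character $\eta$ of $\Delta$. For
$f\in\Lambda$, write $f^\eta\in\Z_p[[X]]$ for its image under $\eta$. The
valuation $v$ satisfies $v(p)=1$. The index of $\hE_n$ in $E(k_n)$ is prime to
$p$, so
\[W_n:=\hE_n\otimes\Q_p/\Z_p=E(k_n)\otimes\Q_p/\Z_p.\]

Let $T$ be the $p$-adic Tate module and $\HH=\varprojlim H^1(k_n,T)$. The Tate
pairing lets us evaluate $z\in\HH$ on $x\in\hE_\infty$, giving $z(x)\in\Z_p$.
For $x\in\hE_n$, put
\[P_{n,x}(z)=\sum_{\sigma\in\G_n}z(\sigma x)\,\sigma\in\Lambda_n.\]
This is $\Lambda$-linear in $z$, and $P_{n,\alpha x}=\alpha^\iota P_{n,x}$ for
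$\alpha\in\Lambda$. Finally, put
\[\LL_n=\begin{pmatrix}0&1\\-1&-a_p\end{pmatrix}
\begin{pmatrix}a_p&\Phi_1\\-1&0\end{pmatrix}\cdots
\begin{pmatrix}a_p&\Phi_n\\-1&0\end{pmatrix}.\]

The following is all that we use from the local theory. It is contained in
\cite[Theorem 2.2, Lemma 2.3, Proposition 5.3, Definition 5.9 and Lemma
7.10]{S1}, which builds on \cite{Ko} and \cite{CG}.

\begin{theorem}[Kobayashi, Sprung]\label{input}
\begin{enumerate}
\item The module $\hE_n$ is $\Z_p$-free of rank $[k_n:\Q_p]$. There are points
$c_n\in\hE_n$ for $n\ge-1$ such that, for $n\geq0$, the points $c_n,c_{n-1}$
generate $\hE_n$ over $\Lambda$ and
\[\Tr_{n+1/n}\,c_{n+1}=a_pc_n-c_{n-1},\qquad \Tr_{0/-1}\,c_0=(a_p-2)c_{-1}.\]
\item The pairing $(x\otimes p^{-m},z)\mapsto z(x)/p^m$ identifies $\HH$ with the
Pontryagin dual of $W$. Equivalently, $\HH=\Hom_{\Z_p}(\hE_\infty,\Z_p)$.
\item Sprung's $\Lambda$-linear map $\col=(\col^\sharp,\col^\flat):\HH\to\Lambda^2$
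satisfies
\[\big(P_{n,c_n}(z),P_{n,c_{n-1}}(z)\big)\equiv\col(z)\,\LL_n\pmod{\omega_n}
\qquad(n\ge0).\]
\end{enumerate}
\end{theorem}

By definition, $E^*\subset W$ is the annihilator of $\Ker\col^*$. It is denoted
$E^*_{\infty,\mathfrak p}$ in \cite{S1}. By Pontryagin duality, two subgroups of
$W$ with the same annihilator in $\HH$ are equal.

\begin{definition}
Let $h_n=(h_n^\sharp,h_n^\flat)^t$ be the first column of $\LL_n$. For $z\in\HH$,
put $u_n(z)=P_{n,c_n}(z)$. Put
\[\kappa=a_p-(a_p-2)^{-1}\sum_{\delta\in\Delta}\delta\in\Z_p[\Delta].\]
\end{definition}

For $n\geq1$, the second column of $\LL_n$ is $\Phi_nh_{n-1}$. Hence
\begin{equation}\label{rec}
h_0=\binom{0}{-1},\qquad h_1=\binom{-1}{0},\qquad
h_{n+1}=a_ph_n-\Phi_nh_{n-1}\quad(n\ge1).
\end{equation}
If $\col(z)=(f,g)$, then
\begin{equation}\label{un}
u_n(z)\equiv fh_n^\sharp+gh_n^\flat\pmod{\omega_n}.
\end{equation}
Note that $\kappa^\eta=a_p$ for $\eta\ne1$, while $\kappa^\eta$ is a unit for
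$\eta=1$.

\begin{observation}\label{obs}
We have $\det\LL_n=\omega_n/X$. Moreover,
\[\LL_{\nu+2m}\equiv0\pmod{(p^m,\omega_\nu)}\quad\text{in }M_2(\Z[X]).\]
Indeed, $\Phi_j\equiv p\pmod{\omega_\nu}$ for $j>\nu$, and the matrix
$A=\left(\begin{smallmatrix}a_p&p\\-1&0\end{smallmatrix}\right)$ satisfies
$A^2=a_pA-pI\equiv0\pmod p$.
\end{observation}

\begin{lemma}[Presentation Lemma]\label{presentation}
For $n\geq1$, we have $\hE_n/\hE_{n-1}\cong\Lambda/\Phi_n$, with generator $c_n$,
and $\hE_0=\Lambda_0c_0\cong\Lambda_0$. The map $z\mapsto(u_n(z))_{n\ge0}$ is a
bijection from $\HH$ onto the set of sequences $u_n\in\Lambda_n$ with
\begin{equation}\label{seq}
u_1\equiv\kappa u_0\pmod X,\qquad
u_{n+1}\equiv a_pu_n-\Phi_nu_{n-1}\pmod{\omega_n}\quad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal P_n$ be the $\Lambda_n$-module with generators $e_{-1},\dots,e_n$
and the following relations: $e_j$ is fixed by $\Gal(k_n/k_j)$, and the $e_j$
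satisfy the trace relations of Theorem \ref{input}. Then $e_j\mapsto c_j$ defines
a surjection $\mathcal P_n\to\hE_n$.

Since $a_p-2$ is a unit, $e_{-1}$ is a combination of the conjugates of $e_0$.
For $j\ge1$, the element $\Phi_je_j=\Tr_{j/j-1}e_j$ lies in the span of the
earlier generators. So $\mathcal P_n$ is generated over $\Z_p$ by the
$(p-1)p^n$ elements
\[\delta X^ie_j\qquad(\delta\in\Delta,\quad 0\le j\le n,\quad 0\le i<\deg\Phi_j).\]
As $\hE_n$ is free of rank $(p-1)p^n$, the surjection is an isomorphism and these
elements form a basis. This proves the first assertion.

It also shows that a linear form on $\hE_\infty$ is the same as a collection of
values $z(\sigma c_j)$ that respects the trace relations. The relation for
$\Tr_{0/-1}$ determines $z(c_{-1})$ and gives $P_{0,c_{-1}}(z)=(a_p-\kappa)u_0$.
The other relations say that
$u_{n+1}\equiv a_pu_n-P_{n,c_{n-1}}(z)\pmod{\omega_n}$. Since
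$P_{n,c_{n-1}}(z)=\Phi_nu_{n-1}$ for $n\geq1$, these are the congruences
(\ref{seq}).
\end{proof}

\begin{propn}\label{image}
The Coleman map is an isomorphism
\[\HH\ \xrightarrow{\ \sim\ }\ \{(f,g)\in\Lambda^2: f\equiv\kappa g\pmod X\}.\]
\end{propn}

\begin{proof}
By (\ref{un}), $\col(z)$ determines every $u_n(z)$, and hence $z$. Also
$u_0(z)=-g$ and $u_1(z)=-f$, so the congruence is necessary.

Conversely, suppose that $(f,g)$ satisfies it. By (\ref{rec}), the sequence
$fh_n^\sharp+gh_n^\flat$ satisfies (\ref{seq}), so it comes from some $z\in\HH$.
The row vector $w=\col(z)-(f,g)$ then has $wh_n\equiv0\pmod{\omega_n}$ for all
$n$. Hence $w\LL_n\in\omega_n\Lambda^2$ for $n\geq1$. Multiplying by the adjugate
$\adj\,\LL_n$ and cancelling $\omega_n/X$ gives $w\in X\Lambda^2\,\adj\,\LL_n$.
By Observation \ref{obs}, $w\in(p^m,\omega_\nu)\Lambda^2$ for all $m$ and $\nu$.
So $w=0$.
\end{proof}

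\begin{corollary}\label{kernels}
Suppose $a_p\ne0$. Then $\Ker\col^*=\Lambda z_*$, where $\col(z_\sharp)=(0,X)$
and $\col(z_\flat)=(X,0)$.
\end{corollary}

\begin{proof}
This follows from Proposition \ref{image}, since $\kappa$ is not a zero divisor
in $\Z_p[\Delta]$ when $a_p\neq0$.
\end{proof}

\section{Construction of the points $d^\sharp$ and $d^\flat$}\label{secpoints}

\begin{definition}\label{defd}
Let $\nu\ge0$, $m\ge1$ and $n=\nu+2m$. Let $Q\in M_2(\Z[X])$ be the matrix of
quotients obtained by dividing the entries of $\LL_n$ by the monic polynomial
$\omega_\nu$, discarding the remainders. Put
\[\big(d^\sharp_{\nu,m},\,d^\flat_{\nu,m}\big)
=(c_n,\,c_{n-1})\,\big(X\,\adj\,Q\big)^\iota\ \in\ \hE_n^{\,2}.\]
\end{definition}

\begin{propn}\label{annihilator}
The annihilator in $\HH$ of $\Lambda\cdot(d^*_{\nu,m}\otimes p^{-m})$ is
\[\{z\in\HH:\col^*(z)\in(p^m,\omega_\nu)\}.\]
\end{propn}

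\begin{proof}
By Observation \ref{obs}, the discarded remainders are divisible by $p^m$. So
$\LL_n\equiv\omega_\nu Q\pmod{p^m}$. The adjugate of a $2\times2$ matrix is linear
in its entries, and therefore
\[\omega_\nu\,X\,\LL_n\,\adj\,Q\equiv X\,\LL_n\,\adj\,\LL_n=\omega_nI\pmod{p^m}.\]
We may cancel the monic polynomial $\omega_\nu$. Theorem \ref{input}(3) and the
rule $P_{n,\alpha x}=\alpha^\iota P_{n,x}$ now give
\[P_{n,d^*_{\nu,m}}(z)\equiv\frac{\omega_n}{\omega_\nu}\,\col^*(z)
\pmod{(p^m,\omega_n)}.\]
The form $z$ kills all conjugates of $d^*_{\nu,m}\otimes p^{-m}$ if and only if
the left side is divisible by $p^m$ in $\Lambda_n$. Multiplication by
$\omega_n/\omega_\nu$ is injective from $\Lambda/(p^m,\omega_\nu)$ to
$\Lambda/(p^m,\omega_n)$, and the proposition follows.
\end{proof}

\begin{corollary}\label{union}
The modules $\Lambda\cdot(d^*_{\nu,m}\otimes p^{-m})$ increase with $\nu$ and $m$,
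and their union is $E^*$. If $*=\flat$ or $\eta=1$, then
$\varepsilon_\eta d^*_{\nu,m}\otimes p^{-m}$ generates the submodule of
$(E^*)^\eta$ killed by $p^m$ and $\omega_\nu$.
\end{corollary}

\begin{proof}
The annihilators in Proposition \ref{annihilator} decrease, and their intersection
is $\Ker\col^*$. This gives the first assertion. In the cases of the second
assertion, $\col^*$ is surjective on the $\eta^{-1}$-component by Proposition
\ref{image}. On that component the annihilator therefore equals
$\Ker\col^*+(p^m,\omega_\nu)\HH$. Since the ideal $(p^m,\omega_\nu)$ is stable
under $\iota$, this is the annihilator of the submodule in question.
\end{proof}

\section{Valuations of the entries of $\LL_n$}\label{secval}

\begin{definition}
Put $(b_j,b_j')=(h_j^\sharp,h_j^\flat)$ for odd $j$, and
$(b_j,b_j')=(h_j^\flat,h_j^\sharp)$ for even $j$. Define integers $s_j$ by
$s_0=s_1=0$ and $s_{j+1}=p^j+s_{j-1}$.
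\end{definition}

Thus $b_0=b_1=-1$ and $b_0'=b_1'=0$, and (\ref{rec}) becomes
\begin{equation}\label{rec2}
b_{j+1}=a_pb_j'-\Phi_jb_{j-1},\qquad b'_{j+1}=a_pb_j-\Phi_jb'_{j-1}.
\end{equation}
Induction shows that $s_j<p^j$ and that
\begin{equation}\label{sdiff}
s_j-s_{j-1}=\frac{p^j+(-1)^jp}{p+1}\qquad(j\ge1).
\end{equation}
For a power series $F$, write $v_n(F)=v\big(F(\zeta_{p^n}-1)\big)$.

\begin{lemma}[Valuation Lemma]\label{valuation}
For $0\le j\le n$, we have $v_n(b_j)=s_j/p^n$. If $a_p=0$, then $b_j'=0$ for all
$j$. If $a_p\ne0$, then
\[v_n(b_j')=v(a_p)+s_{j-1}/p^n\qquad(2\le j\le n).\]
\end{lemma}

\begin{proof}
The vanishing of $b'_j$ for $a_p=0$ is immediate from (\ref{rec2}). For the rest,
note that $v_n(\Phi_j)=p^j/p^n$ for $1\le j<n$. The claims hold for $j=0,1$.
Assume that they hold up to $j$, where $1\le j<n$.

In the first recursion of (\ref{rec2}),
\[v_n(\Phi_jb_{j-1})=s_{j+1}/p^n<1\le v_n(a_pb_j').\]
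So $v_n(b_{j+1})=s_{j+1}/p^n$.

Now let $a_p\neq0$. In the second recursion, $v_n(a_pb_j)=v(a_p)+s_j/p^n$. The
term $\Phi_jb'_{j-1}$ is zero if $j\le2$. Otherwise its valuation is at least
$v(a_p)+p^j/p^n$, which is larger than $v(a_p)+s_j/p^n$. So
$v_n(b'_{j+1})=v(a_p)+s_j/p^n$.
\end{proof}

\begin{lemma}[Nonvanishing Lemma]\label{nonvanishing}
Suppose $a_p\ne0$, and let $f,g\in\Z_p[[X]]$ be not both zero. Then
\[(fh_n^\sharp+gh_n^\flat)(\zeta_{p^n}-1)\ne0\]
for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Fix the parity of $n$. The expression is then $Fb_n+Gb_n'$, where $(F,G)$ is
$(f,g)$ or $(g,f)$. By Weierstrass preparation, a nonzero $F\in\Z_p[[X]]$ has
\[v_n(F)=\mu(F)+\frac{\lambda(F)}{p^{n-1}(p-1)}\qquad(n\gg0),\]
which tends to the integer $\mu(F)$. If one of $F,G$ is zero, the lemma follows
from this and Lemma \ref{valuation}. Otherwise, vanishing at a large level $n$
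would imply
\[v_n(F)-v_n(G)=v_n(b_n')-v_n(b_n)=v(a_p)-\frac{s_n-s_{n-1}}{p^n}.\]
As $n\to\infty$, the left side tends to an integer. By (\ref{sdiff}), the right
side tends to $v(a_p)-\frac1{p+1}$, which is not an integer.
\end{proof}

\section{The local conditions spanned by points}\label{secclass}

By Lemma \ref{presentation},
\[\hE_\infty\otimes\Q_p=\bigoplus_\eta\bigoplus_{n\ge0}V_n^\eta,\qquad
V_n^\eta\cong\Q_p[X]/\Phi_n,\]
where $V_n^\eta$ is spanned by the conjugates of
$\omega_{n-1}\varepsilon_\eta c_n$. The $V_n^\eta$ are pairwise non-isomorphic
irreducible representations over $\Q_p$. The group $W^\eta$ is dual to
$\HH^{\bar\eta}$, where $\bar\eta=\eta^{-1}$.

\begin{lemma}\label{killing}
Let $\col(z)=(f,g)$. Then $z$ vanishes on $V_n^\eta$ if and only if
\[(f^{\bar\eta}h_n^\sharp+g^{\bar\eta}h_n^\flat)(\zeta_{p^n}-1)=0.\]
\end{lemma}

\begin{proof}
The form $z$ vanishes on the conjugates of $\omega_{n-1}\varepsilon_\eta c_n$ if
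and only if $\omega_{n-1}^\iota\varepsilon_{\bar\eta}u_n(z)=0$ in $\Lambda_n$.
Since $\omega_{n-1}^\iota$ is a unit multiple of $\omega_{n-1}$, this says that
$\Phi_n$ divides $u_n(z)^{\bar\eta}$. Now use (\ref{un}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $M$ is Galois-stable and of infinite rank,
$M\otimes\Q_p=\bigoplus_{n\in S}V_n^\eta$ for an infinite set $S$. An element
$z\in\HH^{\bar\eta}$ annihilates $\langle M\rangle$ if and only if $z(x)$ is
divisible by every power of $p$ for all $x\in M$. That is, $z$ must vanish on
$V_n^\eta$ for all $n\in S$. Write $\col(z)=(f,g)$, with $f,g$ viewed in
$\Z_p[[X]]$.

Suppose $a_p\ne0$. Lemmas \ref{killing} and \ref{nonvanishing} give $f=g=0$, so
$z=0$ by Proposition \ref{image}. Hence $\langle M\rangle=W^\eta$.

Suppose $a_p=0$. By Lemmas \ref{valuation} and \ref{killing}, the conditions on
$z$ are
\[f(\zeta_{p^n}-1)=0\ \text{ for odd }n\in S,\qquad
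g(\zeta_{p^n}-1)=0\ \text{ for even }n\in S.\]
A nonzero element of $\Z_p[[X]]$ has finitely many zeros in the open unit disc. So
if $S$ contains infinitely many integers of each parity, then $z=0$ and
$\langle M\rangle=W^\eta$. If $S$ contains only finitely many even integers, put
\[M'=M\cap\bigoplus_{n\in S\text{ even}}V_n^\eta.\]
The conditions on $z$ then say that $f=0$ and $z(M')=0$. Hence
$\langle M\rangle=(E^\sharp)^\eta+\langle M'\rangle$. The remaining case is the
same, with $\flat$ in place of $\sharp$.

Finally, $(E^*)^\eta$ has corank one by Proposition \ref{image}, and a module $M$
of finite rank gives corank zero. This proves the last assertion.
\end{proof}

\begin{definition}
Put $n_\flat=0$ and $n_\sharp=1$. For $n\geq1$, put $r_n^\flat=h_n^\sharp$ and
$r_n^\sharp=h_n^\flat/\Phi_1$.
\end{definition}

The $r_n^\sharp$ are polynomials by (\ref{rec}), because $h_1^\flat=0$ and
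$h_2^\flat=\Phi_1$. For the elements $z_*$ of Corollary \ref{kernels}, equation
(\ref{un}) reads
\begin{equation}\label{uz}
u_n(z_*)=0\quad(n\le n_*),\qquad u_n(z_*)=\omega_{n_*}r_n^*\quad(n>n_*).
\end{equation}
If $a_p\neq0$, then $r_n^*(\zeta_{p^n}-1)\ne0$ for $n>n_*$, by Lemma
\ref{valuation}.

\begin{propn}\label{divisible}
Suppose $a_p\ne0$, and let $x\in\hE_\infty\otimes\Q_p$. The image of $\Q_px$ in
$W$ lies in $E^*$ if and only if $x\in\hE_{n_*}\otimes\Q_p$.
\end{propn}

\begin{proof}
By Corollary \ref{kernels}, the image lies in $E^*$ if and only if $z_*$ vanishes
on the span of the conjugates of $x$. That span is the sum of those $V_n^\eta$ in
which $x$ has a nonzero component. By (\ref{uz}) and Lemma \ref{killing}, $z_*$
vanishes on $V_n^\eta$ exactly when $n\le n_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generatorsintro}]
The first assertion is Corollary \ref{union}. The second follows from Proposition
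\ref{divisible}, because $\hE_\infty/\hE_{n_*}$ is torsion-free by Lemma
\ref{presentation}.
\end{proof}

\begin{corollary}
If $a_p\ne0$, then no subgroups $E^*(k_n)\subset E(k_n)$, Galois-stable or not,
satisfy (\ref{question}).
\end{corollary}

\begin{proof}
By Proposition \ref{divisible}, the right side of (\ref{question}) would lie in
$W_1$. But $W_1$ has finite $\Z_p$-corank and $E^*$ does not.
\end{proof}

Above its first layers, then, $E^*$ is built from finite pieces. We can compute
their orders.

\begin{propn}\label{orders}
Suppose $a_p\ne0$. For $n\ge n_*$, the group $C_n=(E^*\cap W_n)/W_{n_*}$ is
finite. For $n>n_*$,
\[v(\#C_n)-v(\#C_{n-1})=(p-1)^2p^{n-1}\,v_n(r_n^*),\]
where $v_n(r_n^*)$ is given by Lemma \ref{valuation}.
\end{propn}

\begin{proof}
Put $M_n=\Hom(\hE_n/\hE_{n_*},\Z_p)$, and let $Z_n\subset M_n$ be the image of
$\Lambda z_*$. Then $C_n$ is dual to $M_n/Z_n$. Since $z_*$ is nonzero on
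$V_j^\eta$ exactly when $j>n_*$, we have
$Z_n\cong\Lambda/(\omega_n/\omega_{n_*})$.

Let $n>n_*$. By Lemma \ref{presentation}, restriction $M_n\to M_{n-1}$ is
surjective, and $u_n$ identifies its kernel with
$\omega_{n-1}\Lambda_n\cong\Lambda/\Phi_n$. The kernel of the surjection
$Z_n\to Z_{n-1}$ is generated by $(\omega_{n-1}/\omega_{n_*})z_*$. By (\ref{uz}),
$u_n$ sends this generator to $\omega_{n-1}r_n^*$. The snake lemma gives an exact
sequence
\[0\to\Lambda/(\Phi_n,r_n^*)\to M_n/Z_n\to M_{n-1}/Z_{n-1}\to0.\]
The first term is the sum of $p-1$ copies of
$\Z_p[\zeta_{p^n}]/\big(r_n^*(\zeta_{p^n}-1)\big)$. Since $C_{n_*}=0$, both
assertions follow by induction.
\end{proof}

\section{The two Selmer groups}\label{secsel}

Let $K_\infty=\Q(\mu_{p^\infty})$, and let $\Q_\infty\subset K_\infty$ be the
cyclotomic $\Z_p$-extension. The group $\Sel^*(E/K_\infty)$ consists of the
classes in the $p$-primary Selmer group whose localization at $p$ lies in $E^*$.
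By Corollary \ref{union}, a Selmer class belongs to it exactly when its
localization is a $\Lambda$-multiple of some $d^*_{\nu,m}\otimes p^{-m}$.

By the theorems of Kato \cite{Ka} and Rohrlich \cite{Ro}, $E(\Q_\infty)$ is
finitely generated. Write
\[U=E(\Q_\infty)\otimes\Q_p=\bigoplus_{n\geq0}U_n,\qquad
U_n\cong(\Q_p[X]/\Phi_n)^{e_n}.\]

\begin{definition}
Let $\mathcal M^*$ be the subgroup of $E(\Q_\infty)\otimes\Q_p/\Z_p$ consisting of
the elements whose Kummer image lies in $\Sel^*(E/K_\infty)$.
\end{definition}

For $a_p=0$, groups of this kind were studied by Lei \cite{Le}. For $a_p\neq0$,
the answer does not depend on the parity of the layer.

\begin{theorem}\label{global}
Suppose $a_p\ne0$. The characteristic ideal in $\Z_p[[X]]$ of the Pontryagin dual
of $\mathcal M^*$ is generated by
\[\prod_{n\le n_*}\Phi_n^{\,e_n}\prod_{n>n_*}\Phi_n^{\,\max(e_n-1,\,0)}.\]
\end{theorem}

\begin{proof}
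The maximal divisible subgroup of $\mathcal M^*$ has finite index. It is the image
of the subspace $U^*\subset U$ of those $u$ for which all of $\Q_pu$ maps into
$E^*$. By Proposition \ref{divisible}, $U^*$ is the preimage of
$\hE_{n_*}\otimes\Q_p$ under localization. Localization sends $U_n$ into
$V_n^{1}$, where $1$ is the trivial character of $\Delta$. So
\[U^*=\bigoplus_{n\le n_*}U_n\ \oplus\ \bigoplus_{n>n_*}\Ker(U_n\to V_n^1).\]
If $e_n>0$, then $E(\Q_\infty)$ contains a point of infinite order killed by
$\Phi_n$. This point still has infinite order over $k_n$, so the map
$U_n\to V_n^1$ is nonzero. It is then surjective, since $V_n^1$ is irreducible,
and its kernel is isomorphic to $(\Q_p[X]/\Phi_n)^{e_n-1}$. Each ideal $(\Phi_n)$
is stable under $\iota$, so passing to the dual does not change the characteristic
ideal.
\end{proof}

\begin{openproblem}
The points $d^*_{\nu,m}$ are obtained from the $c_n$ by polynomial division, and
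their definition involves the generator $\gamma$. Is there a construction of them
directly from the formal group, comparable to Kobayashi's construction of the
$c_n$ from roots of unity?
\end{openproblem}

\end{document}
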